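# A short proof that the model companion of pseudocomplemented semilattices is finitely axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give four axioms for the existentially closed pseudocomplemented semilattices, with a short proof from first principles. This proves the finite axiomatizability theorem stated by Adler in answer to a question of Albert and Burris. We also show that Adler's own nine axioms are necessary but not sufficient, and we complete them to a correct list.

## 1. Introduction

A *p-semilattice* is a meet-semilattice with least element $0$ and an operation ${}^*$ such that $x\wedge y=0$ if and only if $x\le y^*$. Its greatest element is $1=0^*$. An element $x$ is *skeletal* if $x^{**}=x$, and *dense* if $x^*=0$. For skeletal $b,c$ put $b\sqcup c=(b^*\wedge c^*)^*$.

A p-semilattice $P$ is *existentially closed* (e.c.) if every finite system of equations and negated equations over $P$ that is solvable in an extension of $P$ is solvable in $P$.

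### Previous work

Albert and Burris [4] finitely axiomatized the e.c. posets and semilattices. They asked whether p-semilattices have a finitely axiomatizable model companion.

Adler [1] published an affirmative answer, and revised it in [2] because one lemma was false. This is the only previous argument I know of. It rests on Schmid's description of algebraically closed p-semilattices [10] and on the axioms (AC1)–(AC4) of Adler, Rupp and Schmid [3]. It adds five axioms (EC1)–(EC5), and then analyses inclusions between products of subdirectly irreducible algebras through three chain lemmas and four extension lemmas.

### Results

Consider the following first-order axioms.

**(E1)** If $a\wedge x\le t$ and $a\wedge y\le t$, there is $z\ge x,y$ with $a\wedge z\le t$.

**(E2)** If $a\nleq x$ and $a\nleq y$, there is a dense $z\ge x,y$ with $a\nleq z$.

**(E3)** Suppose $a\nleq x$, $a'\nleq x'$, $d$ is dense, $b$ is skeletal, and $a,b\le v$. Then there is a skeletal $c\le a$ with
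$$c\nleq x,\qquad c\wedge x\le d,\qquad b\sqcup c\le v,\qquad a'\wedge c^*\nleq x'.$$

**(E4)** Suppose $b_i\le d_i$ for $i=0,1$, with $b_i$ skeletal and $d_i$ dense. Then there are skeletal $c_0,c_1$ with
$$b_i\le c_i\le d_i,\qquad c_0\wedge c_1=b_0\wedge b_1,\qquad c_0\sqcup c_1=1.$$

When one of the last three clauses of (E3) is not needed, we tacitly take $d=1$, or $(b,v)=(0,1)$, or $(a',x')=(a,x)$, respectively.

**Theorem A.** *For a p-semilattice $P$ the following are equivalent.*

1. *$P$ is existentially closed.*
2. *$P$ satisfies (E1)–(E4).*
3. *For every finite subalgebra $S$ of $P$, every finite extension $T$ of $S$ embeds in $P$ over $S$, that is, by a map fixing $S$ pointwise.*

*Hence the theory of p-semilattices has a finitely axiomatizable model companion.*

The last sentence follows from standard facts [8, Chapter 8]. Every model of a universal theory embeds in an e.c. model, and if the e.c. models form an elementary class, then their theory is the model companion.

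The axiom system and the proof are new. The simplification comes from working over an arbitrary finite subalgebra, without first enlarging it to a product inside $P$. Only two extension steps are then needed, and one lemma (Lemma 3) drives both. We use no result on algebraically closed p-semilattices, no classification of subdirectly irreducible algebras, and no amalgamation theorem. Sections 2–4 contain the whole proof.

Adler states his theorem in the specific form that (AC1)–(AC4) and (EC1)–(EC5) characterize existential closedness. That form needs a correction, which Section 5 supplies.

**Theorem B.**

1. *Every e.c. p-semilattice satisfies the nine axioms of [2].*
2. *If $P$ is a nontrivial e.c. p-semilattice, then $P\times P$ satisfies the nine axioms but is not e.c.*
3. *The nine axioms together with (E2) and (E3) characterize the e.c. p-semilattices. Of the nine, only (AC1) and (AC4) are needed.*

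The use of condition (3) of Theorem A follows Albert and Burris [4]. Proceeding by small finite extensions is also the method of Darnière–Junker [6] and Carai–Ghilardi [5] for other varieties. Axiom (E1) is a form of the usual semilattice distributivity (AC1). Axiom (E4) is a two-sided form of (AC4), and (E3) has clauses related to (AC2) and (AC3). The algebras $\widehat B$ below appear in Jones [9].

## 2. Preliminaries

We use the following elementary facts (see Frink [7]). The operation ${}^*$ reverses order, and
$$x\le x^{**},\qquad x^{***}=x^*,\qquad (x\wedge y)^{**}=x^{**}\wedge y^{**}.$$
The skeletal elements form a Boolean algebra $\operatorname{Sk}P$ under $\wedge,\sqcup,{}^*$. It follows that
$$(x\wedge y)^*=(x^{**}\wedge y)^*,\qquad (x\wedge d)^*=x^*\quad\text{for dense }d. \tag{2.1}$$
The dense elements form a filter, and $1$ is the only element that is both dense and skeletal.

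By (2.1), the subalgebra generated by a set $X$ consists of the finite meets of members of $X$ and of the Boolean algebra generated by $\{x^*:x\in X\}$. In particular, finitely generated p-semilattices are finite.

For a nontrivial Boolean algebra $B$ with top $e$, let $\widehat B$ be $B$ with a new top $\top$ added. This is a distributive lattice and a p-semilattice: $0^*=\top$, $\top^*=0$, and $x^*$ is the complement in $B$ for $0<x\le e$. Its dense elements are $e$ and $\top$, and every element other than $e$ is skeletal.

For $0\ne a\in P$, let $B_a$ be the Boolean algebra of skeletal elements below $e=a^{**}$. Define $h_a:P\to\widehat{B_a}$ by
$$h_a(x)=\begin{cases}\top&\text{if }a\le x,\\ (a\wedge x)^{**}&\text{otherwise.}\end{cases}$$

**Lemma 1.** *Each $h_a$ is a homomorphism. Together they embed $P$ in $\prod_{a\ne0}\widehat{B_a}$.*

*Proof.* The map $x\mapsto(a\wedge x)^{**}$ preserves meets and has value $e$ on the filter $\{x:a\le x\}$. Hence $h_a$ preserves meets. Clearly $h_a(0)=0$.

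If $a\wedge x=0$, then $h_a(x)=0$ and $h_a(x^*)=\top$. Otherwise $h_a(x)\neq0$ and $h_a(x^*)=a^{**}\wedge x^*$. This is the complement of $(a\wedge x)^{**}$ in $B_a$, and so it equals $h_a(x)^*$.

Finally, $a\nleq x$ implies $h_a(a)=\top\ne h_a(x)$, so the maps separate points. ∎

## 3. The axioms are necessary

We prove (1)⇒(2) of Theorem A. Let $P$ be e.c. It suffices to find the witnesses for each instance of an axiom in some extension of $P$.

**(E1).** The product in Lemma 1 is a distributive lattice. Take $z=x\vee y$ there.

**(E2) and (E3).** Here $a\ne0$. Embed $P$ in $P\times\widehat{B_a}$ by $u\mapsto(u,h_a(u))$. Note that $h_a(u)=\top$ if $a\le u$, and $h_a(u)\le e$ otherwise. So $z=(1,e)$ is a witness for (E2).

For (E3) take $c=(0,\top)$. It is skeletal and lies below the image of $a$, but not below that of $x$. The remaining three clauses read
$$(0,h_a(x))\le(d,h_a(d)),\qquad (b,\top)\le(v,\top),\qquad (a',0)\nleq(x',h_a(x')).$$
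The first holds because $h_a(x)\le e\le h_a(d)$. The other two hold by hypothesis.

**(E4).** The diagonal map $B\to B\times B$ induces an embedding $\widehat B\to\widehat{B\times B}$. By Lemma 1, and working coordinatewise, it suffices to find witnesses in $\widehat{B\times B}$ for parameters in $\widehat B$.

If $b_0$ or $b_1$ is $\top$, take $c_i=b_i$. Otherwise $b_0,b_1<e$. Let $r$ be the complement of $b_0\vee b_1$ in $B$, and put
$$c_0=(b_0\vee r,\ b_0),\qquad c_1=(b_1,\ b_1\vee r).$$
Both lie strictly below $(e,e)$, so they are skeletal and lie below every dense element. Also $c_i\ge(b_i,b_i)$, their meet is $(b_0\wedge b_1,b_0\wedge b_1)$, and their only skeletal upper bound is $\top$. ∎

## 4. The axioms are sufficient

In Lemmas 2–5, $P$ satisfies (E1)–(E4).

**Lemma 2.** *Let $L\subseteq P$ be finite and nonempty.*

* (a) *If every $z\in L$ satisfies a given finite system of inequalities $s_j\wedge z\le t_j$, then so does some upper bound of $L$.*
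* (b) *If $a$ lies below no member of $L$, then $L$ has a dense upper bound that is not above $a$.*
* (c) *Axiom (E3) holds with finitely many pairs $a'_j\nleq x'_j$ in place of the single pair $a'\nleq x'$.*
* (d) *There is a dense $d$ with $t^{**}\wedge d\le t$ for all $t\in L$.*

*Proof.* (a) Iterate (E1) to obtain an upper bound for each inequality, and take the meet of these bounds.

(b) Iterate (E2).

(c) Apply (E3) to the pairs in turn, each time using the previous $c$ as the new $a$. The last three clauses of (E3) persist when $c$ decreases.

(d) By (E1) there is $z_t\ge t,t^*$ with $t^{**}\wedge z_t\le t$. It is dense, since $z_t^*\le t^*\wedge t^{**}=0$. Take $d=\bigwedge_{t\in L}z_t$. ∎

Now let $S$ be a finite subalgebra of $P$, and let $T$ be a finite extension of $S$. Expressions involving an element $\tau\in T$ are evaluated in $T$.

**Lemma 3.** *Suppose $\tau\in T$ and $s\wedge\tau\ne0$ for all nonzero $s\in S$. Then there is a dense $w\in P$ such that, for all $s,t\in S$,*
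$$s\le w\iff s\le\tau,\qquad\qquad s\wedge w\le t\iff s\wedge\tau\le t.$$

*Proof.* Consider the down-set
$$J=\{z\in P:\ s\wedge z\le t\text{ for all }s,t\in S\text{ with }s\wedge\tau\le t\}.$$
It contains every element of $S$ below $\tau$. It also contains the dense element $d$ given by Lemma 2(d) for $S$. Indeed, $s\wedge\tau\le t$ gives $s\wedge t^*\wedge\tau=0$, hence $s\wedge t^*=0$, and therefore $s\wedge d\le t^{**}\wedge d\le t$.

*Claim. If $s,t\in S$ and $s\wedge\tau\nleq t$, there is $c\in J$ such that $c\le s$, $c\nleq t$, and no nonzero element of $S$ lies below $c$.*

Let $a$ be the least element of $S$ above $s\wedge\tau$. Then $a\le s$ and $a\nleq t$. By Lemma 2(b), the set $\{r\in S:a\nleq r\}$ has an upper bound $x\in P$ with $a\nleq x$. Lemma 2(c) gives $c\le a$ with
$$c\nleq x,\qquad c\wedge x\le d,\qquad r\wedge c^*\ne0\quad\text{for all nonzero }r\in S.$$
Since $t\le x$, it remains only to check that $c\in J$. Let $s',t'\in S$ with $s'\wedge\tau\le t'$.

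* If $a\le s'$, then $s\wedge\tau\le s'\wedge\tau\le t'$, so $c\le a\le t'$.
* Otherwise $s'\le x$, so $s'\wedge c\le s'\wedge d\le t'$.

This proves the claim.

Let $L\subseteq J$ consist of the elements of $S$ below $\tau$, together with one element $c_{s,t}$ for each pair as in the claim. By Lemma 2(a), $L\cup\{d\}$ has an upper bound $z\in J$. An element $s\in S$ with $s\nleq\tau$ lies below no member of $L$, so Lemma 2(b) gives a dense upper bound $z_s$ of $L$ with $s\nleq z_s$. Put
$$w=z\wedge\bigwedge_{s\in S,\ s\nleq\tau}z_s.$$
This is a dense upper bound of $L$, and the first equivalence holds by construction. The second holds because $w\in J$, and because $c_{s,t}\le s\wedge w$ whenever $s\wedge\tau\nleq t$. ∎

**Lemma 4 (adding a dense element).** *If $\tau\in T$ is dense, the subalgebra generated by $S\cup\{\tau\}$ embeds in $P$ over $S$.*

*Proof.* By (2.1), this subalgebra consists of the elements $s$ and $s\wedge\tau$ with $s\in S$. Take $w$ from Lemma 3. The two equivalences show that $s\mapsto s$, $s\wedge\tau\mapsto s\wedge w$ is a well-defined order embedding. It clearly preserves meets. It preserves ${}^*$ because $(s\wedge\tau)^*=s^*=(s\wedge w)^*$. ∎

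**Lemma 5 (splitting an atom).** *If $\operatorname{Sk}S\ne\operatorname{Sk}T$, then some subalgebra of $T$ properly containing $S$ embeds in $P$ over $S$.*

*Proof.* Some atom of $\operatorname{Sk}S$ splits into two disjoint nonzero parts in $\operatorname{Sk}T$. Write the atom as $b^*$ and the parts as $\tau_0^*,\tau_1^*$, with $b,\tau_0,\tau_1$ skeletal. Thus
$$\tau_0\wedge\tau_1=b,\qquad \tau_0\sqcup\tau_1=1,\qquad \tau_0,\tau_1\ne b.$$
If $s\in S$ and $s\wedge\tau_i=0$, then $s^{**}\le\tau_i^*<b^*$, so $s=0$. Lemma 3 therefore applies to $\tau_i$ and gives a dense $w_i\ge b$.

We construct skeletal $p_0,p_1\in P$ with $p_0\wedge p_1=b$, $p_0\sqcup p_1=1$, and
$$s\wedge p_i\le t\iff s\wedge\tau_i\le t\qquad(s,t\in S). \tag{4.1}$$

List the triples $(i,s,t)$ with $s\wedge\tau_i\nleq t$ as $(i_k,s_k,t_k)$, $1\le k\le n$. Start with $p_0=p_1=b$ and $a_k=s_k\wedge w_{i_k}$, so that $p_i\le w_i$ and $a_k\nleq t_k$. For $k=1,\dots,n$ in turn, use Lemma 2(c) to choose a skeletal $c_k\le a_k$ with
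$$c_k\nleq t_k,\qquad p_{i_k}\sqcup c_k\le w_{i_k},\qquad a_l\wedge c_k^*\nleq t_l\quad(l>k),$$
and then replace $p_{i_k}$ by $p_{i_k}\sqcup c_k$, and $a_l$ by $a_l\wedge c_k^*$ for $l>k$.

The $c_k$ are pairwise disjoint, so at the end we still have $p_0\wedge p_1=b$. By (E4) we can enlarge each $p_i$ below $w_i$ so that the meet is unchanged and $p_0\sqcup p_1=1$. Now (4.1) follows from $p_i\le w_i$ and $c_k\le s_k\wedge p_{i_k}$.

Taking $(s,t)=(1,b)$ in (4.1) gives $p_i\ne b$. Hence $p_0^*,p_1^*$ also split $b^*$ into two nonzero parts. Let $C$ be the Boolean algebra generated by $\operatorname{Sk}S\cup\{\tau_0,\tau_1\}$. There is then a Boolean embedding $\varphi:C\to\operatorname{Sk}P$ over $\operatorname{Sk}S$ with $\varphi(\tau_i)=p_i$.

Every element of $C$ is a meet of coatoms, so it has the form $s\wedge\beta$ with $s\in\operatorname{Sk}S$ and $\beta\in\{1,\tau_0,\tau_1\}$. By (2.1),
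$$S'=\{s\wedge\beta:\ s\in S,\ \beta\in\{1,\tau_0,\tau_1\}\}$$
is therefore a subalgebra of $T$. Put $g(s\wedge\beta)=s\wedge\varphi(\beta)$.

In any p-semilattice, for skeletal $\beta,\gamma$,
$$s\wedge\beta\le t\wedge\gamma\iff s\wedge\beta\le t\ \text{ and }\ s^{**}\wedge\beta\le\gamma.$$
For $s,t\in S$ and $\beta,\gamma\in\{1,\tau_0,\tau_1\}$, applying $\varphi$ to $\beta$ and $\gamma$ changes the truth of neither condition on the right. For the first this is (4.1), and for the second it holds because $\varphi$ is a Boolean embedding. So $g:S'\to P$ is a well-defined order embedding, and it extends both $\mathrm{id}_S$ and $\varphi$.

The map $g$ preserves meets because $\tau_0\wedge\tau_1=b=p_0\wedge p_1$. Finally,
$$g\big((s\wedge\beta)^*\big)=\varphi\big((s^{**}\wedge\beta)^*\big)=\big(s^{**}\wedge\varphi(\beta)\big)^*=g(s\wedge\beta)^*.\qquad∎$$

**End of the proof of Theorem A.**

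(2)⇒(3). By Lemma 1 we may enlarge $T$ to a finite p-semilattice that is a distributive lattice. Every $t\in T$ is then the meet of a skeletal and a dense element, namely $t=t^{**}\wedge(t\vee t^*)$.

So if $S\ne T$, some dense or skeletal element of $T$ lies outside $S$. By Lemma 4 or Lemma 5, a strictly larger subalgebra of $T$ embeds in $P$ over $S$. Identify it with its image and repeat. After finitely many steps all of $T$ is embedded.

(3)⇒(1). Suppose a finite system over $P$ has a solution in an extension. Let $S$ be generated by the coefficients, and let $T$ be generated by $S$ and the solution. Both are finite. An embedding $T\to P$ over $S$ carries the solution to a solution in $P$. ∎

## 5. Adler's axioms

This section proves Theorem B and is not needed for Theorem A. Let (E2⁻) be the case $x=y$ of (E2).

**Lemma 6.** *Axioms (E1), (E2⁻), (E3) and (E4) imply the nine axioms of [2].*

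*Proof.* We state each axiom and then verify it. The letters $b,c,p,q,y$ denote skeletal elements, $d,z$ denote dense elements, and $\parallel$ denotes incomparability. In (AC3) we allow $a_1,a_2$ to be arbitrary, which can only strengthen the axiom. In (AC4) we correct an evident misprint of [2], which has $b_1$ for $b$.

**(AC1)** *If $a_1\wedge a_2\le a_3$, there are $x_i\ge a_i$ with $x_1\wedge x_2=a_3$.*

By (E1), choose $x_1\ge a_1,a_3$ with $a_2\wedge x_1\le a_3$. Then choose $x_2\ge a_2,a_3$ with $x_1\wedge x_2\le a_3$.

**(AC2)** *If $d_1<d_2<d_3$ and $a\wedge d_1<a\wedge d_2<a\wedge d_3$, there is $z$ with $d_1<z<d_3$, $z\wedge d_2=d_1$ and $a\wedge d_1<a\wedge z<a\wedge d_3$.*

By (E3), choose $c\le a\wedge d_3$ with $c\nleq d_2$ and $c\wedge d_2\le d_1$. By (E1), choose $w\ge c,d_1$ with $w\wedge d_2\le d_1$. Put $z=w\wedge d_3$. The inequalities are strict because $c\le a\wedge z$ and $a\wedge d_2\nleq z$.

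**(AC3)** *Suppose $d\parallel d'$, $a_1\le d'$, $a_2\le d$, $a_2\nleq d'$, $b\le d$, $b^*\wedge a_1\nleq d$ and $a^*\le d'$. Then there is $y$ with $b\le y\le d$, $y^*\wedge a_1\nleq d$, $y\wedge a_2\nleq d'$ and $(y\wedge a)^*\le d'$.*

Two applications of (E3) give $c$ and then $c'$ with
$$c\le a_2,\qquad c\nleq d',\qquad b\sqcup c\le d,\qquad b^*\wedge a_1\wedge c^*\nleq d,$$
$$c'\le b^*\wedge a_1\wedge c^*,\qquad c'\nleq d,\qquad a^*\sqcup c'\le d'.$$
By (E4), choose $p,q$ with $b\sqcup c\le p\le d$, $a^*\sqcup c'\le q\le d'$ and $p\sqcup q=1$. Put $y=p\wedge(c')^*$. Then $b\sqcup c\le y\le d$ and $c'\le y^*$. Also $(y\wedge a)^*=p^*\sqcup c'\sqcup a^*\le q\le d'$.

**(AC4)** *If $b<d<1$, there is $y$ with $b<y<d$ and $b\sqcup y^*<d$.*

Apply (E4) with $b_i=b$ and $d_i=d$, and put $y=c_0$. Then $b\sqcup y^*=c_1$. Both $c_i$ are strictly below $d$, since $d$ is not skeletal. Also $y\ne b$, since $c_1\ne1$.

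**(EC1)** *If $b_1<b_2$, there is $y$ with $b_1<y<b_2$.*

Apply (E3) with $a=a'=b_2\wedge b_1^*$ and $x=x'=0$, and put $y=b_1\sqcup c$.

**(EC2)** *If $b_1\le b_2<d$ and $b_1^*\parallel d$, there is $y$ with $b_2<y<1$, $b_1^*\wedge y\parallel d$ and $b_1\sqcup y^*<d$.*

Here $d\ne1$ and $b_2^*\wedge d\ne0$. By (E3), choose $c\le b_1^*$ with $c\nleq d$ and $b_2^*\wedge d\wedge c^*\ne0$. By (E3) again, choose a nonzero $c'\le b_2^*\wedge d\wedge c^*$ with $b_2\sqcup c'\le d$. Put $y=(c')^*$. Then $b_2,c\le y<1$. The conclusions follow because $c\nleq d$, $y$ is not dense, and $d$ is not skeletal.

**(EC3)** *If $b<1$, there is $z>b$ with $z\not>b^*$.*

Apply (E2⁻) to $b^*\nleq b$. We have $z\neq b$ because $b$ is not dense.

**(EC4)** *If $d_1<d_2$, there is $z$ with $d_1<z<d_2$.*

By (E3), choose $c\le d_2$ with $c\nleq d_1$ and $d_2\wedge c^*\nleq d_1$. By (E1), choose $w\ge c,d_1$ with $c^*\wedge w\le d_1$. Put $z=w\wedge d_2$.

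**(EC5)** *If $0<b<d$, there is $z<d$ with $b\parallel z$ and $d\wedge b^*=z\wedge b^*$.*

By (E2⁻), choose a dense $w\ge b^*$ with $b\nleq w$, and put $z=d\wedge w$. We have $z\nleq b$ because $b$ is not dense. ∎

**Proof of Theorem B.** Part (1) follows from Theorem A and Lemma 6.

(2) Let $P$ be nontrivial and e.c. Such algebras exist, since every p-semilattice embeds in an e.c. one. The algebra $P\times P$ satisfies (E1) and (E4) coordinatewise. For (E2⁻) and (E3), choose a coordinate $i$ with $a_i\nleq x_i$.

* For (E2⁻), apply the axiom in coordinate $i$ and put $1$ in the other coordinate.
* For (E3), apply the axiom in coordinate $i$, including the pair $(a'_i,x'_i)$ if $a'_i\nleq x'_i$. Put $0$ in the other coordinate.

By Lemma 6, $P\times P$ satisfies all nine axioms. However, the only upper bound of $(1,0)$ and $(0,1)$ is $(1,1)$. So (E2) fails for $a=(1,1)$, and $P\times P$ is not e.c. by Section 3.

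(3) By Theorem A and part (1), it suffices to derive (E1) and (E4) from (AC1) and (AC4).

Suppose $a\wedge x\le t$ and $a\wedge y\le t$. By (AC1) there is $x'\ge x,t$ with $a\wedge x'\le t$. Since $a\wedge y\le x'$, there is likewise $z\ge y,x'$ with $a\wedge z\le x'$. Then $a\wedge z\le a\wedge x'\le t$, which proves (E1).

Given the data of (E4), put $b=b_0\sqcup b_1$ and $u_i=b_i\sqcup b^*$. The two inequalities $u_i\wedge z\le d_i$ hold for $z=b$ and for $z=d_0\wedge d_1$. By Lemma 2(a), which uses only (E1), they hold for some dense $d\ge b$.

There are skeletal $y_0,y_1\le d$ with $y_0\wedge y_1=b$ and $y_0\sqcup y_1=1$. If $d=1$, take $1$ and $b$. Otherwise take $y$ and $b\sqcup y^*$ from (AC4). The elements $c_i=u_i\wedge y_i=b_i\sqcup(b^*\wedge y_i)$ then satisfy (E4). ∎

**Remark.** The counterexample points to a specific gap in the first extension lemma of [2], which enlarges a Boolean factor $F$ to $\widehat F$. The dense element used there must lie above all coatoms of $F$ simultaneously. Axiom (EC3) does not guarantee this, whereas (E2) supplies such an element.

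## References

1. J. Adler, *The model companion of the class of pseudocomplemented semilattices is finitely axiomatizable*, Algebra Universalis (2014), doi:10.1007/s00012-014-0297-9.
2. J. Adler, *"The model companion of the class of pseudocomplemented semilattices is finitely axiomatizable" revised*, arXiv:1203.3155.
3. J. Adler, R. Rupp and J. Schmid, *The class of algebraically closed p-semilattices is finitely axiomatizable*, Algebra Universalis 70 (2013), 287–308.
4. M. H. Albert and S. N. Burris, *Finite axiomatizations for existentially closed posets and semilattices*, Order 3 (1986), 169–178.
5. L. Carai and S. Ghilardi, *Existentially closed Brouwerian semilattices*, arXiv:1702.08352.
6. L. Darnière and M. Junker, *Model completion of varieties of co-Heyting algebras*, arXiv:1001.1663.
7. O. Frink, *Pseudo-complements in semi-lattices*, Duke Math. J. 29 (1962), 505–514.
8. W. Hodges, *Model Theory*, Cambridge University Press, 1993.
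9. G. T. Jones, *Pseudo-complemented semi-lattices*, Ph.D. thesis, UCLA, 1972.
10. J. Schmid, *Algebraically closed p-semilattices*, Arch. Math. 45 (1985), 501–510.
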